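\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
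\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\symb}{symb}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
{\Large\bf Counterexamples to the Baum-Connes conjecture\\ for real analytic singular foliations\footnote{AMS subject classification: 46L87, Secondary 19K35, 22A22, 22D55, 53C12. Keywords: Baum-Connes conjecture, singular foliation, holonomy groupoid, property (T).}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We show that the Baum-Connes conjecture is false for real analytic singular foliations, even when the holonomy groupoid is a Hausdorff Lie groupoid. We construct such a foliation on a closed manifold, whose assembly map is neither rationally injective nor rationally surjective for any $C^*$-completion, from the reduced one to the full one. We also compute the reduced $C^*$-algebra of the foliation of $\R^n$ given by the vector fields vanishing at the origin, for $n\ge 3$. Its reduced assembly map is again neither injective nor surjective.
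\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Androulidakis and Skandalis attached to every singular foliation $(M,\cF)$ a holonomy groupoid $H(\cF)$, together with a full and a reduced $C^*$-algebra \cite{AS1}. In \cite{AS} they built an assembly map for foliations that can be nicely decomposed into Lie groupoids. They proved that it is bijective when these groupoids are amenable and have manifolds as classifying spaces. The question is what remains true without amenability.

The known obstruction is the counterexample of Higson, Lafforgue and Skandalis \cite{HLS}. It is a smooth regular foliation with non Hausdorff holonomy groupoid, and such a foliation cannot be real analytic. This leaves two natural forms of the conjecture: one for real analytic foliations, and one for foliations whose holonomy groupoid is a Hausdorff Lie groupoid. We show that for singular foliations both are false, and that no change of completion repairs them.

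\subsection{Two examples}

Put $\T=\R/2\pi\Z$. We will study the following foliations.

\begin{enumerate}
\item[a)] Let $V=SL(7,\R)/\Lambda$, where $\Lambda$ is a cocompact lattice coming from a division algebra. On $M=V\times\T$, let $\cF$ be generated by the vector fields
$$Y\quad (Y\in\mathfrak{so}(4,3))\qquad\hbox{and}\qquad \sin\theta\cdot X\quad (X\in \mathfrak{sl}(7,\R)).$$
Away from $\theta=0,\pi$ this is just the fibration of $M$ over the circle. The two remaining fibers break up into orbits of $SO_0(4,3)$. There is an analogous foliation for $SL(3,\R)$ and $SO_0(2,1)$.

\item[b)] On $\R^n$, let $\cF_n$ consist of all compactly supported vector fields vanishing at the origin. It comes from the linear action of $GL^+(n,\R)$ and has two leaves for $n\geq 2$.
\end{enumerate}

In example (a) the module $\cF$ is free. So the foliation is \emph{almost regular} in the sense of Debord \cite{Debord}, that is, of singularity height $0$ in the sense of \cite{AS}. Its holonomy groupoid is a Lie groupoid, and its assembly map is the usual one \cite{Tu}. Example (b) is one of the basic examples of height $1$ in \cite{AS}.

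\subsection{Why the conjecture fails}

\paragraph{A conflict of signs.} In example (a), a $K_0$-class has a rank on each of the two open arcs of $\T\setminus\{0,\pi\}$. The orbits of $SO_0(4,3)$ have odd codimension in $V$. We show that, because of this, the two ranks of a class in the image of the assembly map are opposite.

On the other hand, at $\theta=0$ the group $SL(7,\R)$ contracts to $\R^{27}\rtimes SO_0(4,3)$, which has property (T). Its Kazhdan projection extends to a projection of the full foliation algebra, and both ranks of this projection are positive. The same projection produces a relation between the classes of the two arcs which does not hold on the left hand side.

\paragraph{A leaf which detaches.} In example (b), the representation of $GL^+(n,\R)$ on $L^2(\R^n)$ has no tempered part for $n\ge3$. As a result, the reduced algebra of the singular leaf splits off as a direct summand, and the open leaf acquires a boundary of its own, of Wiener-Hopf type. The index map of this boundary kills the class of a point.

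\paragraph{The main result.} By a \emph{completion} of $(M,\cF)$ we mean a quotient of the full algebra $C^*(M,\cF)$ through which the map onto $C^*_r(M,\cF)$ factors. Every completion receives an assembly map.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[\rm a)] There is a closed real analytic manifold of dimension $49$, with an almost regular foliation generated by real analytic vector fields, such that:
\begin{itemize}
\item the holonomy groupoid is a Hausdorff Lie groupoid;
\item for every completion, both the kernel and the cokernel of the assembly map contain elements of infinite order.
\end{itemize}
For the reduced completion there is such an example in dimension $9$.

\item[\rm b)] Let $n\ge3$ and $G=GL^+(n,\R)$. Then $C^*_r(\R^n,\cF_n)\simeq\cW\oplus C^*_r(G)$, where $\cW$ is an algebra of Wiener-Hopf operators with $K_0(\cW)=0$ and $K_1(\cW)=\Z$. Both the kernel and the cokernel of the reduced assembly map of $(\R^n,\cF_n)$ contain elements of infinite order.
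\end{enumerate}
\end{thm}

In particular, injectivity fails in (a) for the \emph{full} algebra, which is the version used in \cite{AS}. Passing to an exact completion, as proposed for groups in \cite{BGW}, does not help either.

\paragraph{Earlier work.} The use of a Kazhdan projection along a degenerating family is due to \cite{HLS}. The groupoid of example (a) is a deformation groupoid of the kind introduced by Hilsum and Skandalis \cite{HS}, whose work also shows that Kasparov's element $\gamma$ intervenes in Thom isomorphisms over leaf spaces.

The compact leaves of example (a) are, geometrically, the level sets of one of Roe's warped cones \cite{Roe}. The projection in proposition \ref{prop:gap} is the analogue of the ghost projection of Dru\c{t}u and Nowak \cite{DN}. That projection was used by Sawicki \cite{Sawicki} and by Kitsios, Schick and Vigolo \cite{KSV} to disprove surjectivity of \emph{coarse} assembly maps. For property (T) of warped cones, see \cite{DT,Toyota}.

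Counterexamples have recently been announced for the reduced assembly map of discrete groups \cite{OAI1,OAI2} and for injectivity of the maximal coarse assembly map \cite{OAI3}. To our knowledge, none of these constructions gives a real analytic foliation, or a smooth foliation with Hausdorff holonomy groupoid.

\paragraph{What is not proved.} In all our examples the dimension of the leaves jumps, and the proofs use this. We do not settle the original conjecture of \cite{BC} for \emph{regular} smooth foliations with Hausdorff holonomy groupoid.

\paragraph{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:assembly} proves the two facts about assembly maps that we need.
\item In section \ref{sec:foliation} we construct a family of almost regular foliations containing example (a) and compute their holonomy groupoids.
\item Section \ref{sec:failure} contains the proof of Theorem \ref{thm:main}.a).
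\item Section \ref{sec:linear} treats example (b) and other linear actions. It is independent of the previous sections.
\end{itemize}

\begin{notation}
Groupoid $C^*$-algebras and crossed products are full ones, unless they carry the subscript $r$. We write $\cK$ for compact operators. Section numbers in \cite{AS} refer to the arXiv version of 2015.
\end{notation}

\section{Two facts about assembly maps}\label{sec:assembly}

\subsection{Notations and remarks}\label{sec:notation}

Let $\cG$ be a Hausdorff Lie groupoid over $M$ and $D$ a separable $\cG$-algebra. Recall from \cite{LeGall,Tu} that
$$K_*^{top}(\cG;D)=\varinjlim_Z KK^{\cG}_*(C_0(Z),D),$$
where $Z$ runs over the $\cG$-compact parts of the classifying space for proper actions. The assembly map is
$$\mu:K_*^{top}(\cG;D)\to K_*(D\rtimes\cG),\qquad \mu(x)=[c_Z]\otimes j(x).$$
Here $j$ is the descent morphism and $c_Z$ is the projection defined by a cut-off function. As $j$ respects Kasparov products, $\mu(x\otimes y)=\mu(x)\otimes j(y)$ for $y\in KK^\cG(D,D')$. We omit $D$ when $D=C_0(M)$. A class in $K_*(C^*(\cG))$ is called \emph{topological} if it is in the image of $\mu$.

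Let $Y\subset M$ be a closed saturated submanifold and $\Omega=M\setminus Y$. The sequence
$$0\to C^*(\cG_\Omega)\to C^*(\cG)\to C^*(\cG_Y)\to 0$$
is exact. We denote its connecting map by $\partial$.

In a cycle for $KK^\cG(C_0(Z),C_0(Y))$, the action of $C_0(Z)$ factors through the part of $Z$ lying over $Y$. Such a cycle is therefore a cycle for $\cG_Y$, with the same index. So $\mu$ maps $K^{top}_*(\cG;C_0(Y))$ to topological classes of $\cG_Y$. In particular, the restriction to $Y$ of a topological class is topological.

\subsection{Classes supported in an open saturated subset}

\begin{lemma}\label{lem:kernel}
Let $z\in K_1^{top}(\cG;C_0(\Omega))$ have image $0$ in $K_1^{top}(\cG)$. Then $\mu(z)=\partial w$ for a topological class $w\in K_0(C^*(\cG_Y))$.
\end{lemma}

\begin{proof}
Let $C$ be the mapping cone of the restriction $C_0(M)\to C_0(Y)$. Let $e:C_0(\Omega)\to C$ and $i:C_0(Y\times(0,1))\to C$ be the natural inclusions. The Puppe sequence of any equivariant morphism is exact in $KK^\cG$, since the proof in \cite{CS} only uses natural homotopies. Taking the limit over $Z$, we get an exact sequence
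$$K_0^{top}(\cG;C_0(Y))\overset{i_*}{\longrightarrow}K_1^{top}(\cG;C)\longrightarrow K_1^{top}(\cG).$$
Hence $e_*z=i_*y$ for some $y$.

Now apply $\mu$, and map $C\rtimes\cG$ to the mapping cone of $C^*(\cG)\to C^*(\cG_Y)$. In the $K$-theory of this cone we have $e_*\mu(z)=i_*\mu(y)$. There $e_*$ is an isomorphism and $e_*^{-1}i_*=\pm\partial$. Take $w=\pm\mu(y)$.
\end{proof}

\subsection{The sign of the antipodal map}

Let $H$ be a connected Lie group and $K$ a maximal compact subgroup. We use the following properties of Kasparov's element $\gamma\in KK^H(\C,\C)$ (\cite[\S 5]{Kasparov}).
\begin{itemize}
\item Its restriction to $K$ is $1$. Equivalently, its pull-back to the $H$-space $H/K$ is $1$.
\item If $z\in KK^H(D,D')$ restricts to $0$ in $KK^K(D,D')$, then $\gamma\otimes_\C z=0$.
\end{itemize}

Let $\fn$ be a real representation of $H$ of dimension $q$, and put $L=\fn\rtimes H$. Let $V$ be a closed $H$-manifold, on which $L$ acts through $H$. The automorphism $(X,h)\mapsto(-X,h)$ of $L$ induces an automorphism $\sigma$ of $B=C^*(V\rtimes L)=C(V)\rtimes L$.

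\begin{prop}\label{prop:sign}
For every topological class $w\in K_*(B)$ we have $\sigma_*w=(-1)^qw$.
\end{prop}

\begin{proof}
The Fourier transform along $\fn$ gives $B=(C(V)\otimes C_0(\fn^*))\rtimes H$. In this picture, $\sigma$ is induced by the antipodal automorphism $\alpha$ of $C_0(\fn^*)$.

We first show that $[\alpha]=(-1)^q$ in $KK^K(C_0(\fn^*),C_0(\fn^*))$. By equivariant Bott periodicity this ring is the representation ring $R(K)$, compatibly with restriction to subgroups. As $K$ is connected, we may thus restrict to a maximal torus. For the torus, $\fn^*$ is the sum of a complex representation and a trivial representation $\R^m$, with $m\equiv q$ modulo $2$. On the first summand $-1$ is equivariantly homotopic to the identity through complex scalars. On the second its class is $(-1)^m$. This proves the claim.

It follows that $\gamma\otimes_\C[\alpha]=(-1)^q\gamma\otimes_\C 1$. Let $\Gamma\in KK(B,B)$ be the descent, with respect to $H$, of $\gamma\otimes_\C 1_{C(V)\otimes C_0(\fn^*)}$. We obtain
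$$\Gamma\otimes_B[\sigma]=(-1)^q\,\Gamma .$$

It remains to prove that $w\otimes_B\Gamma=w$. Since $\fn$ acts trivially on $V$, we also have $\Gamma=j(\gamma')$, where $\gamma'$ is the pull-back of $\gamma$ by the groupoid morphism $V\rtimes L\to H$. Write $w=\mu(x)$ with $x\in KK^{V\rtimes L}_*(C_0(Z),C(V))$.

The group $L$ acts properly on $Z$, and $L/K$ is a classifying space for proper actions of $L$ (\cite{BCH}). So there is an equivariant map $Z\to L/K\to H/K$, and the pull-back of $\gamma'$ to $Z$ is $1$. By commutativity of the exterior product, $x\otimes\gamma'=x$. Therefore $w\otimes_B\Gamma=\mu(x\otimes\gamma')=w$.
\end{proof}

\section{Almost regular foliations given by contractions of Lie groups}\label{sec:foliation}

\subsection{Free triples and their foliations}

\begin{definition}\label{dfn:triple}
A \emph{free triple} $(G,H,\Lambda)$ consists of a connected Lie group $G$, a closed connected subgroup $H$ and a cocompact lattice $\Lambda\subset G$, such that:
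\begin{enumerate}
\item[a)] $\fh$ has an $\Ad(H)$-invariant complement $\fn$ in $\fg$;
\item[b)] $H$ acts freely on $V=G/\Lambda$.
\end{enumerate}
Its \emph{codimension} is $q=\dim\fn$. Its \emph{contraction} is the group $L=\fn\rtimes H$.
\end{definition}

The group $G$ is unimodular, since it has a lattice. So is $L$, since its Lie algebra is isomorphic to $\fg$ as an $H$-module and $\fn$ acts unipotently on it. We normalize the Haar measure of $G$ so that $V$ has volume $1$.

Let $\rho$ be the representation of $G$ on $L^2(V)$ and $P$ the projection onto the constants. We say that the triple has a \emph{spectral gap} if $\|\rho(\nu)-P\|<1$ for some compactly supported probability measure $\nu$ on $H$. This holds when $H$ has no almost invariant vectors in $\ker P$ (\cite[App. G.4]{BHV}).

For $X\in\fg$, let $X_V$ be the associated vector field on $V$. The \emph{foliation of the triple} is the module $\cF$ of vector fields on $M=V\times\T$ generated by
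$$Y_V\quad(Y\in\fh)\qquad\hbox{and}\qquad\sin\theta\cdot X_V\quad(X\in\fn).$$
It contains $\sin\theta\cdot X_V$ for every $X\in\fg$, so it is closed under brackets. Bases of $\fh$ and $\fn$ give real analytic generators which are linearly independent on a dense set. Thus $\cF$ is free, and the foliation is almost regular.

\subsection{Examples}\label{sec:examples}

Let $n=2m+1\geq 3$ and let $D$ be a central division algebra of degree $n$ over $\Q$. Since $n$ is odd, $D\otimes\R\simeq M_n(\R)$. The elements of reduced norm $1$ in an order of $D$ form a cocompact lattice $\Lambda$ of $G=SL(n,\R)$ (see \cite[\S 6.8]{Morris}).

Put $H=SO_0(m+1,m)$. Let $\fn$ be the space of traceless matrices which are symmetric for the quadratic form. It is an irreducible representation of $H$, of dimension $q=n(n+1)/2-1$.

\begin{prop}\label{prop:examples}
The triple $(G,H,\Lambda)$ is free. Moreover:
\begin{enumerate}
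\item[\rm a)] for $n=7$, the codimension is $27$ and $L$ has property (T);
\item[\rm b)] for $n=3$, the codimension is $5$ and the triple has a spectral gap.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\in H$. Its inverse is conjugate to its transpose, so
$$\det(h-1)=\det(1-h^{-1})=\det(1-h)=-\det(h-1).$$
Thus $1$ is an eigenvalue of $h$. If $g\in\Lambda$ is conjugate to $h$, then $g-1\in D$ is not invertible, whence $g=1$. So $H$ acts freely on $G/\Lambda$.

a) The group $H$ is simple of real rank $3$, so it has property (T) (\cite{BHV}). A unitary representation of $L$ with almost invariant vectors therefore has a nonzero $H$-invariant vector $v$. We apply Mautner's argument. Suppose that $X\in\fn$ satisfies $\Ad(h^k)X\to0$ for some $h\in H$. Viewing $X$ as an element of $L$, we have
$$\|Xv-v\|=\|h^kXh^{-k}v-v\|\to0,$$
so $X$ fixes $v$. The set of such $X$ is nonzero, and it is stable under $H$ and under scalars. By irreducibility it generates the group $\fn$. So $v$ is invariant under $L$.

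b) The representation of $SL(3,\R)$ on $\ker P$ has no nonzero invariant vector. By Cowling's theorem \cite{Cowling}, one of its tensor powers is contained in a multiple of the regular representation. If $H$ had almost invariant vectors in $\ker P$, it would then have some in a multiple of its own regular representation. This is impossible, as $SO_0(2,1)$ is not amenable.
\end{proof}

\subsection{The holonomy groupoid}

Fix a free triple. The deformation to the normal cone
$$\mathbf G=DNC(G,H)=G\times\R^*\ \sqcup\ L\times\{0\}$$
is a Hausdorff Lie groupoid, namely a smooth family of Lie groups over $\R$ (see \cite[\S 5.2]{AS}). Along $t=0$, charts are given by the map
\begin{equation}\label{eq:chart}
\fn\times H\times\R\to\mathbf G,\qquad (X,h,t)\mapsto\begin{cases}(\exp(tX)h,t)&\hbox{if } t\ne0,\\ ((X,h),0)&\hbox{if } t=0.\end{cases}
\end{equation}
The formulas $\varphi(g,t)=g$ and $\varphi((X,h),0)=h$ define a smooth morphism $\varphi:\mathbf G\to G$. Through $\varphi$, the family $\mathbf G$ acts on $V\times\R$. Let $\widetilde\cD=V\times\mathbf G$ be the action groupoid, and put
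$$\cD=(V\times V)\times\R^*\ \sqcup\ (V\rtimes L)\times\{0\}.$$
Let $\varpi:\widetilde\cD\to\cD$ be the surjective morphism given by $\varpi(x,g,t)=(x,g^{-1}x,t)$ for $t\ne0$, and by the identity for $t=0$.

\begin{prop}\label{prop:hausdorff}
There is a structure of Hausdorff Lie groupoid on $\cD$ for which $\varpi$ is a local diffeomorphism.
\end{prop}

\begin{proof}
The kernel $\cN$ of $\varpi$ consists of the units and of the arrows $(x,g,t)$ with $t\ne0$ and $gx=x$. We claim that $\cN$ is a closed submanifold of $\widetilde\cD$ on which the target map is a local diffeomorphism.

Over $t\ne0$ this holds because $(x,g)\mapsto(x,g^{-1}x)$ is a local diffeomorphism from $V\times G$ to $V\times V$. It remains to see that no point over $t=0$ is a limit of non unit elements of $\cN$.

Suppose that $(x_k,g_k,t_k)\in\cN$, with $t_k\neq 0$ and $g_k\ne1$, converges to $(x,(X,h),0)$. Applying $\varphi$, we find that $g_k\to h$ in $G$. Hence $hx=x$, and $h=1$ by freeness. But $\Lambda$ is discrete and $V$ is compact, so in some neighborhood of $1$ in $G$ only the unit has a fixed point in $V$. This contradiction proves the claim.

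The equivalence relation defined by $\varpi$ is the set of pairs $(\eta,\eta')$ with the same target and $\eta^{-1}\eta'\in\cN$. The division map is a submersion. So this relation is a closed submanifold of $\widetilde\cD\times\widetilde\cD$, and its first projection is a local diffeomorphism. By Godement's criterion, $\cD$ is a Hausdorff manifold and $\varpi$ is a local diffeomorphism. The structure maps of $\cD$ lift locally to those of $\widetilde\cD$, so $\cD$ is a Lie groupoid.
\end{proof}

Let $\cG$ be the pull-back of the family $\cD\to\R$ by $\sin:\T\to\R$. It is a Hausdorff Lie groupoid over $M$:
$$\cG=(V\times V)\times(\T\setminus\{0,\pi\})\ \sqcup\ (V\rtimes L)\times\{0,\pi\}.$$
We put $Y=V\times\{0,\pi\}$ and $\Omega=M\setminus Y$.

\begin{prop}\label{prop:holonomy}
The holonomy groupoid of $\cF$ is $\cG$.
\end{prop}

\begin{proof}
The Lie algebroids of $\cD$ and $\widetilde\cD$ coincide. By (\ref{eq:chart}), they are trivial bundles with fiber $\fh\oplus\fn$, and the anchor sends $X\in\fh$ to $X_V$ and $X\in\fn$ to $tX_V$. Hence $\cG$ defines the foliation $\cF$.

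The source fibers of $\cG$ are copies of $V$ or $L$, so they are connected. By \cite[\S 3]{AS1}, $H(\cF)$ is then the quotient of $\cG$ by the arrows lying on a local bisection which induces the identity of $M$. Over $\Omega$ the isotropy groups are trivial, so such a bisection consists of units there. As $\Omega$ is dense and $\cG$ is Hausdorff, it consists of units everywhere.
\end{proof}

Thus $C^*(M,\cF)=C^*(\cG)$ and $C_r^*(M,\cF)=C_r^*(\cG)$. The isotropy groups of $\cG$ are trivial over $\Omega$ and equal to the vector group $\fn$ over $Y$.

\subsection{The exact sequence and the reflection}\label{sec:reflection}

The frame of the Lie algebroid used above defines a Haar system on $\widetilde\cD$. On $G\times\{t\}$ it is $|t|^{-q}dg$. As $G$ is unimodular, it descends to a Haar system on $\cD$. For $t\ne0$ this system is $|t|^{-q}$ times the invariant measure of $V$, and for $t=0$ it is a Haar measure of $L$. We pull it back to $\cG$.

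For $t\in\R$ we have a representation $\rho_t$ of $C^*(\cD)$ on $L^2(V)$, given on $C_c(\cD)$ by
$$(\rho_t(f)\xi)(x)=\int_{\cD^{(x,t)}}f(\eta)\,\xi(\mathrm{source}(\eta))\,d\eta .$$
For $t\ne0$ it is the usual identification of $C^*(V\times V)$ with $\cK=\cK(L^2(V))$. For $t=0$ it comes from the natural covariant representation of $C(V)$ and $L$. By the definition of a Haar system, and by density,
\begin{equation}\label{eq:cont}
t\mapsto\langle1,\rho_t(a)1\rangle\ \hbox{ is continuous on $\R$ for every } a\in C^*(\cD).
\end{equation}

For $a\in C^*(\cG)$ and $\theta\ne0,\pi$, we write $a_\theta\in\cK$ for the value of $a$ at $\theta$. These evaluations are regular representations, so they are defined on every completion. Evaluation at $\pm\pi/2$ gives the two \emph{ranks}
$$\rk_\pm:K_0(C^*(\cG))\to K_0(C^*_r(\cG))\to\Z .$$

Put $I_+=(0,\pi)$, $I_-=(-\pi,0)$ and $B=C(V)\rtimes L$. We have an exact sequence
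\begin{equation}\label{eq:es}
0\to J\to C^*(\cG)\to B\oplus B\to0,\qquad J=C_0(I_+\cup I_-)\otimes\cK .
\end{equation}
Here $K_0(J)=0$ and $K_1(J)=\Z\beta_+\oplus\Z\beta_-$, where $\beta_\pm$ is the Bott class of the arc $I_\pm$, oriented as $\T$.

The groupoid $\cG_\Omega$ is proper, and $\beta_\pm=\mu(b_\pm)$ for classes $b_\pm\in K_1^{top}(\cG;C_0(\Omega))$. Explicitly, choose a compact arc $I\subset I_\pm$, take $Z=V\times I$, and pull back the Bott cycle of the interior of $I$.

Finally, define an automorphism $\sigma$ of $\cG$ by
$$\sigma(x,y,\theta)=(x,y,-\theta)\ \hbox{ over }\Omega,\qquad \sigma(x,(X,h),\theta)=(x,(-X,h),\theta)\ \hbox{ over }Y.$$
It is smooth, since in the charts (\ref{eq:chart}) it reads $(X,h,\theta)\mapsto(-X,h,-\theta)$. It acts on the sequence (\ref{eq:es}). On each copy of $B$ it is the automorphism of proposition \ref{prop:sign}. It exchanges the two arcs and reverses the orientation, so
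\begin{equation}\label{eq:sigma}
\sigma_*\beta_\pm=-\beta_\mp\qquad\hbox{and}\qquad \rk_-=\rk_+\circ\,\sigma_* .
\end{equation}

\section{Failure of the conjecture for a Hausdorff holonomy groupoid}\label{sec:failure}

We keep the notation of section \ref{sec:foliation}.

\subsection{Constraints on the left hand side}

\begin{prop}\label{prop:constraints}
Assume that the codimension $q$ is odd.
\begin{enumerate}
\item[\rm a)] Every topological class $x\in K_0(C^*(\cG))$ satisfies $\rk_+(x)+\rk_-(x)=0$.
\item[\rm b)] Let $k_+,k_-\in\Z$. If $k_+b_++k_-b_-$ has image $0$ in $K_1^{top}(\cG)$, then $k_+=k_-$.
\end{enumerate}
\end{prop}

\begin{proof}
a) The restriction of $x$ to $Y$ is topological. By proposition \ref{prop:sign}, the class $x+\sigma_*x$ has image $0$ in $K_0(B\oplus B)$. Since $K_0(J)=0$, it follows that $\sigma_*x=-x$. We conclude by (\ref{eq:sigma}).

b) By lemma \ref{lem:kernel}, $k_+\beta_++k_-\beta_-=\partial w$ with $w$ topological. By proposition \ref{prop:sign}, $\sigma_*\partial w=\partial\sigma_*w=-\partial w$. In view of (\ref{eq:sigma}), this means that $k_+=k_-$.
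\end{proof}

\subsection{Projections of positive rank}

\begin{prop}\label{prop:T}
If $L$ has property (T), there is a projection $p\in C^*(\cG)$ with $\rk_+[p]>0$ and $\rk_-[p]>0$.
\end{prop}

\begin{proof}
By \cite{AW,Valette}, $C^*(L)$ contains a projection which acts in every unitary representation as the projection onto the invariant vectors. Let $p_0$ be its image under $C^*(L)\to C(V)\rtimes L=B$. Then $\rho_0(p_0)1=1$.

Let $\cD'$ be the restriction of $\cD$ to $t\in[-1,1]$. We have an exact sequence
$$0\to J'\to C^*(\cD')\to B\to0,\qquad J'=C_0([-1,1]\setminus\{0\})\otimes\cK .$$
Lift $p_0$ to a selfadjoint element $a$ of $C^*(\cD')$. Since $a^2-a\in J'$, there is $\varepsilon\in(0,1)$ such that $\|\rho_t(a^2-a)\|\le1/8$ for $0<|t|\le\varepsilon$. Add to $a$ an element of $J'$ which vanishes for $|t|\le\varepsilon$, in such a way that $\rho_t(a)$ becomes constant on $[\varepsilon,1]$ and on $[-1,-\varepsilon]$. Now $\|a^2-a\|\le1/8$, so $1/2$ is not in the spectrum of $a$.

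The spectral projection $p'$ of $a$ for $(1/2,+\infty)$ belongs to $C^*(\cD')$ and lifts $p_0$. By (\ref{eq:cont}), $\langle1,\rho_t(p')1\rangle\to1$ as $t\to0$. Hence the rank of $\rho_t(p')$, which is constant for $t>0$ and for $t<0$, is positive on both sides.

The map $\cG\to\cD'$ is proper and identifies fibers together with their Haar measures. It therefore induces a morphism $C^*(\cD')\to C^*(\cG)$. Let $p$ be the image of $p'$.
\end{proof}

\begin{prop}\label{prop:gap}
If the triple has a spectral gap, there is a projection $p\in C_r^*(\cG)$ with $p_\theta=P$ for all $\theta\ne0,\pi$. In particular $\rk_\pm[p]=1$.
\end{prop}

\begin{proof}
Since $\cG$ is Hausdorff, the norm of $a\in C_r^*(\cG)$ in the regular representation at a point of $M$ is a lower semicontinuous function of this point. As $\Omega$ is dense, it follows that $\|a\|=\sup_{\theta\ne0,\pi}\|a_\theta\|$.

Choose $f\in C_c(\cG)$ with integral $1$ on every target fiber. Then $f_\theta1=1$, so $Pf_\theta P=P$. Each $h\in H$ defines a global bisection of $\cG$, given by $X=0$ in (\ref{eq:chart}). Translating $f$ by these bisections and integrating, we obtain functions
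$$f^{(k)}=\nu^{*k}*f*\nu^{*k}\in C_c(\cG),\qquad f^{(k)}_\theta=\rho(\nu)^kf_\theta\,\rho(\nu)^k .$$
Now $\rho(\nu)^k-P=(\rho(\nu)-P)^k$ tends to $0$ in norm. So $f^{(k)}_\theta\to P$ uniformly in $\theta$, and $f^{(k)}$ converges in $C_r^*(\cG)$ to the desired projection.
\end{proof}

\subsection{The kernel and the cokernel}

\begin{thm}\label{thm:general}
Let $(M,\cF)$ be the foliation of a free triple of odd codimension, and let $A$ be a completion. Assume that one of the following holds:
\begin{itemize}
\item the contraction $L$ has property (T);
\item the triple has a spectral gap and $A=C_r^*(M,\cF)$.
\end{itemize}
Then the assembly map $\mu_A:K_*^{top}(H(\cF))\to K_*(A)$ is not rationally surjective in degree $0$ and not rationally injective in degree $1$.
\end{thm}

\begin{proof}
By proposition \ref{prop:T} or \ref{prop:gap}, $A$ contains a projection $p$ whose two ranks $r_\pm$ are positive.

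Suppose that $k[p]=\mu_A(x)$ with $k\in\Z$. The topological class $\mu(x)\in K_0(C^*(\cG))$ then has ranks $kr_+$ and $kr_-$. By proposition \ref{prop:constraints}.a), $k=0$. So $[p]$ has infinite order in the cokernel.

The algebra $C(\T)$ acts on $A$ by central multipliers, so $f\mapsto fp$ is a morphism $C(\T)\to A$. It maps the Bott class of $I_\pm$ to the image of $r_\pm\beta_\pm$. These two Bott classes are equal in $K_1(C(\T))$. Hence $r_+\beta_+-r_-\beta_-$ has image $0$ in $K_1(A)$.

This means that the image of $r_+b_+-r_-b_-$ in $K_1^{top}(\cG)$ is in the kernel of $\mu_A$. Since $r_+\ne-r_-$, it has infinite order by proposition \ref{prop:constraints}.b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.a)]
Apply theorem \ref{thm:general} to the two triples of proposition \ref{prop:examples}. The dimension of $M$ is $n^2$, that is $49$ and $9$ respectively. The holonomy groupoids are Hausdorff Lie groupoids by propositions \ref{prop:hausdorff} and \ref{prop:holonomy}.
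\end{proof}

\section{A counterexample of singularity height one given by a linear action}\label{sec:linear}

\subsection{Holonomy groupoid and exact sequences}

Let $n\ge2$ and $\Omega=\R^n\setminus\{0\}$. Let $G_1$ be a closed connected subgroup of $SL(n,\R)$ which is transitive on $\Omega$. Put $G=G_1\times\R_+^*$, where the second factor acts by dilations, and let $\cF$ be the associated foliation of $\R^n$. For $G_1=SL(n,\R)$ we get $G=GL^+(n,\R)$ and $\cF=\cF_n$.

We recall the following from \cite[\S\S 2.2 and 6.3]{AS}, with $\cK=\cK(L^2(\R^n))$.
\begin{itemize}
\item The holonomy groupoid is $(\Omega\times\Omega)\sqcup G$. The groupoids $\Omega\times\Omega$ and $\R^n\rtimes G$ form a nice decomposition.
\item The full algebra is a quotient of $C_0(\R^n)\rtimes G$, and there is an exact sequence
$$0\to\cK\to C^*(\R^n,\cF)\overset{ev_0}{\longrightarrow}C^*(G)\to0 .$$
\item The reduced algebra is the image of the full one under $\rho\oplus(\lambda\circ ev_0)$. Here $\lambda$ is the regular representation of $G$, and $\rho$ now denotes the natural covariant representation on $L^2(\R^n)$.
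\end{itemize}

Let $e\in\cK$ be a projection of rank one. We will use only two properties of the assembly map of \cite[\S 5]{AS}, both of which are part of its construction. First, it takes its values in the $K$-theory of the full algebra, and the reduced version is obtained by composition. Second, it extends the assembly map of the open stratum $\Omega\times\Omega$, so that $[e]$ is in its image.

\subsection{Wiener-Hopf operators}

Use polar coordinates $x=\exp(-u)y$, with $u\in\R$ and $y\in S^{n-1}$. They identify $L^2(\R^n)$ with $L^2(\R)\otimes L^2(S^{n-1})$, and dilations become translations in $u$. Let $\cK_+$ and $\cK_-$ be the compact operators on the even and odd functions on the sphere. Put
$$\cC=C^*(\R)\otimes(\cK_+\oplus\cK_-)\simeq C_0(\widehat\R;\cK_+\oplus\cK_-),$$
acting on $L^2(\R^n)$ by convolution in $u$.

Let $\chi$ be the characteristic function of the unit ball $\{u\ge0\}$, and put $\cW=\chi\,\cC\chi+\cK$. By the classical theory of Wiener-Hopf operators \cite{GK}, $\chi$ commutes with $\cC$ modulo $\cK$, and we have an exact sequence
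$$0\to\cK\to\cW\overset{\symb}{\longrightarrow}\cC\to0,\qquad\symb(\chi c\chi)=c .$$
Its index map is the sum $K_1(\cC)=\Z^2\to\Z$. As $K_0(\cC)=0$, we find
\begin{equation}\label{eq:KW}
K_0(\cW)=0,\qquad K_1(\cW)=\Z,\qquad \symb_*\hbox{ is injective on }K_1(\cW).
\end{equation}

\begin{lemma}\label{lem:WH}
\begin{enumerate}
\item[\rm a)] The representation $\rho$ maps $C^*(G)$ into $\cC$, and the morphism $\rho:C^*(G)\to\cC$ is homotopic to $0$.
\item[\rm b)] We have a commutative diagram
$$\xymatrix{0\ar[r]&\cK\ar[r]\ar@{=}[d]&C^*(\R^n,\cF)\ar[r]^-{ev_0}\ar[d]^\rho&C^*(G)\ar[r]\ar[d]^\rho&0\\
0\ar[r]&\cK\ar[r]&\cW\ar[r]^{\symb}&\cC\ar[r]&0.}$$
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $f\in C_c^\infty(G_1)$. The map $(g,x)\mapsto(gx,x)$ is a submersion from $G_1\times\Omega$ to $\Omega\times\Omega$. Hence $\rho(f)$ has a smooth kernel, and $|u-u'|$ is bounded on its support. Moreover $\rho(f)$ commutes with dilations and with $x\mapsto-x$. It follows that $\rho(C^*(G_1))\subset\cC$.

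Now $C^*(G)=C^*(G_1)\otimes C_0(\widehat\R)$, and $\rho(a\otimes\psi)(\tau)=\psi(\tau)\rho(a)(\tau)$ for $\tau\in\widehat\R$. For $r\ge0$, define a morphism $\rho^r:C^*(G)\to\cC$ by
$$\rho^r(a\otimes\psi)(\tau)=\psi(\tau+r)\rho(a)(\tau).$$
Both $\psi$ and $\rho(a)$ vanish at infinity, so $\rho^r\to0$ pointwise in norm as $r\to+\infty$.

b) Let $f\in C_0(\R^n)$ and $b\in C^*(G)$. The bounded function $f-f(0)\chi$ tends to $0$ as $u\to\pm\infty$, uniformly on the sphere. Its product with an element of $\cC$ is therefore compact. So $\rho(fb)$ belongs to $\cW$ and has symbol $f(0)\rho(b)$. The elements $fb$ span a dense subspace.
\end{proof}

By naturality of connecting maps, and by (\ref{eq:KW}), we deduce:

\begin{prop}\label{prop:full}
The class $[e]$ has infinite order in $K_0(C^*(\R^n,\cF))$. The map $\rho_*:K_1(C^*(\R^n,\cF))\to K_1(\cW)$ is $0$.\hfill$\square$
\end{prop}

We turn to the reduced algebra, which is a subalgebra of $\cW\oplus C_r^*(G)$. Put $\cI=\rho(\ker\lambda)\subset\cC$. This is an ideal of $\rho(C^*(G))$, and it is stable under multiplication by $C_0(\widehat\R)$.

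If $b\in\ker\lambda$ and $f(0)=1$, the image of $fb$ in the reduced algebra is $(\rho(fb),0)$, and $\rho(fb)$ has symbol $\rho(b)$. The reduced algebra also contains $\cK\oplus0$. Hence
\begin{equation}\label{eq:ideal}
\symb^{-1}(\cI)\oplus0\ \subset\ C_r^*(\R^n,\cF).
\end{equation}

\subsection{\texorpdfstring{Calculation of the reduced algebra for $GL^+(n,\R)$}{Calculation of the reduced algebra for GL(n,R)}}

Let now $G_1=SL(n,\R)$ with $n\ge3$. Evaluating $\rho:C^*(G)\to\cC$ at $\tau\in\widehat\R$, we get two representations $\rho_\tau^+$ and $\rho_\tau^-$ of $G$. They act on the even, respectively odd, functions on $\Omega$ which are positively homogeneous of degree $-n/2+i\tau$. These are degenerate principal series, and the next lemma is classical. We include a short proof.

\begin{lemma}\label{lem:series}
For every $\tau$, the representations $\rho_\tau^+$ and $\rho_\tau^-$ are irreducible and inequivalent. Neither is weakly contained in $\lambda$.
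\end{lemma}

\begin{proof}
Only $\rho^+_\tau$ has a nonzero $SO(n)$-invariant vector, so they are inequivalent.

Restriction to the hyperplane $\{x_1=1\}$ identifies each of the two spaces with $L^2(\R^{n-1})$. The subgroup $\R^{n-1}\rtimes SL(n-1,\R)$ preserving the function $x_1$ acts there by affine changes of variables. An operator commuting with this subgroup is a Fourier multiplier invariant under $SL(n-1,\R)$. Since $n-1\ge2$, it is a scalar. This proves irreducibility.

Take $v\in C_c^\infty(\R^{n-1})$ with $v\ge0$ and $v(0)>0$. It defines a smooth vector. Put $a_r=\mathrm{diag}(1,e^r,e^{-r},1,\ldots,1)$ and $z=(x_4,\ldots,x_n)$. After the change of variable $y=e^rx_3$ we find
$$e^r\langle v,\rho_\tau^\pm(a_r)v\rangle=\int v(x_2,e^{-r}y,z)\,v(e^{-r}x_2,y,z)\,dx_2\,dy\,dz .$$
This has a positive limit as $r\to+\infty$.

Suppose that $\rho_\tau^\pm$ is weakly contained in $\lambda$. Then its restriction to $SL(n,\R)$ is tempered. Let $v=\sum v_\delta$ be the decomposition of $v$ into $SO(n)$-types. By \cite[Theorem 2]{CHH},
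$$|\langle v,\rho_\tau^\pm(a_r)v\rangle|\le\Big(\sum_\delta\dim\delta\,\|v_\delta\|\Big)^2\,\Xi(a_r),$$
where $\Xi$ is the Harish-Chandra function. The sum converges because $v$ is smooth. The half sum of the positive roots takes the value $(n-1)r$ on the dominant conjugate of $\log a_r$. So Harish-Chandra's estimate (\cite[Prop. 7.15]{Knapp}) gives $\Xi(a_r)=O(r^de^{-(n-1)r})$ for some $d$. As $n-1>1$, this contradicts the limit found above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.b)]
By lemma \ref{lem:series}, the image of $C^*(G)$ at $\tau$ is $\cK_+\oplus\cK_-$. The image of $\cI$ at $\tau$ is an ideal with nonzero components in both summands, so it is also $\cK_+\oplus\cK_-$. As $\cI$ is a closed $C_0(\widehat\R)$-submodule of $\cC$, a partition of unity shows that $\cI=\cC$.

By (\ref{eq:ideal}), the reduced algebra contains $\cW\oplus0$. It also maps onto $C_r^*(G)$. Therefore
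$$C_r^*(\R^n,\cF_n)=\cW\oplus C_r^*(G).$$
By (\ref{eq:KW}), its $K_0$-group is $K_0(C^*_r(G))$ and its $K_1$-group is $\Z\oplus K_1(C_r^*(G))$.

Let $x$ be a class of the left hand side whose image in the $K$-theory of the full algebra is $[e]$. By proposition \ref{prop:full}, $x$ has infinite order. Its image under the reduced assembly map lies in $K_0(\cW)=0$.

By the same proposition, every class coming from $K_1(C^*(\R^n,\cF_n))$ has component $0$ in $K_1(\cW)$. So the generator of $K_1(\cW)$ has infinite order in the cokernel.
\end{proof}

\begin{remark}
The proof of non surjectivity applies to any map which factors through the $K$-theory of the full algebra. So it cannot be avoided by changing the left hand side. The bound $n\ge3$ is needed: for $n=2$ the full and reduced algebras are $KK$-equivalent (\cite[\S 2.2]{AS}).
\end{remark}

\subsection{Generalizations}

For the failure of injectivity, it is enough that $\cI$ be nonzero.

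\begin{prop}
Let $G=G_1\times\R_+^*$, where $G_1\subset SL(n,\R)$ is closed, connected and transitive on $\Omega$. If $L^2(\R^n)$ is not weakly contained in the regular representation of $G$, then the reduced assembly map of $(\R^n,\cF)$ is not rationally injective.
\end{prop}

\begin{proof}
By assumption, there are a positive element $c\in\cI$ and a point $\tau_0$ with $c(\tau_0)\ne0$. Choose a closed interval in $(0,\|c(\tau_0)\|)$ which misses the spectrum of the compact operator $c(\tau_0)$. It also misses the spectrum of $c(\tau)$ for $\tau$ in an open interval $U$ around $\tau_0$. By functional calculus we obtain $c'\in\cI$ whose values on $U$ are projections of some rank $k\ge1$.

The morphism $\psi\mapsto\psi c'$ from $C_0(U)$ to $\cI$ sends the Bott class to a class of index $\pm k$. Hence $k[e]=0$ in $K_0(\symb^{-1}(\cI))$, and by (\ref{eq:ideal}) also in $K_0(C_r^*(\R^n,\cF))$. We conclude by proposition \ref{prop:full}, as before.
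\end{proof}

For semisimple $G_1$, the hypothesis can be checked on the weights of $\R^n$ by the criterion of Benoist and Kobayashi \cite{BK}.

\end{document}
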